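\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}

\title{Darboux polynomial matrices of any degree:\\ regular reduction groups and the Massive Thirring Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Degasperis used Lagrange interpolation to construct the quadratic Darboux matrix of the Massive Thirring Model (MTM) with its dihedral symmetry. We extend the construction to any degree, any multiplicity of the roots and any finite reduction group acting on a simple Lie algebra, and we determine exactly when it never breaks down. If the group contains two reflections, possibly equal, whose Satake diagrams have no common white vertex, all Darboux transforms of all solutions are globally smooth. Otherwise every solution whose Lax matrices have a spectrum depending on the spectral parameter has a Darboux transform that blows up. The first alternative includes groups with only noncompact reality conditions, and we list the real forms involved. For the MTM we give the $N$-fold transformation on any background, with algebraic normalization and sharp amplitude bounds.
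\end{abstract}

\section{Introduction}

The Darboux method produces new solutions of an integrable system from a known one \cite{MS,C}. The system is the compatibility condition of linear equations
\begin{equation}\label{lax}
\partial_k\Psi=A_k(y,\zeta)\Psi\;,\qquad y=(y^1,\dots,y^d)\;,
\end{equation}
whose coefficients are rational in the spectral parameter $\zeta$. A Darboux matrix $D(y,\zeta)$ is rational in $\zeta$ as well, and the new coefficients
\begin{equation}\label{gauge}
A_k'=DA_kD^{-1}+(\partial_kD)D^{-1}
\end{equation}
are required to have no new poles. Scalar factors are immaterial, so $D$ may be taken to be polynomial. Most models of interest also have a finite group of symmetries, the reduction group \cite{Mik,LM}, which $D$ has to respect.

Degasperis \cite{Deg} proposed to compute $D$ by Lagrange interpolation at the roots of its determinant. He carried this out for the MTM, whose reduction group is $\mathcal D_2$, in degree two and for one quadruplet of simple roots, and left the $N$-fold case open. Since then, higher order MTM solutions on special backgrounds have been obtained by Darboux and bilinear methods \cite{GWCH,Ye,CYF,ZHFP}. Darboux matrices with coinciding poles have been constructed for $2\times2$ problems \cite{LW}, and others for the tetrahedral group \cite{BMX}.

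In higher degree the interpolation problem is still linear. The difficulty is that its determinant may vanish at some point $y$, where the new solution is then singular. This is known not to happen if one of the reality conditions is compact. The result goes back to the vanishing lemma for Riemann--Hilbert problems \cite{Z}. It was proved for rational unitary dressing by Terng and Uhlenbeck \cite{TU}, and by Brander \cite{B} for all compact groups, allowing non-rational loops and further commuting symmetries. For noncompact reality conditions there are many singular examples (see \cite{TU,TU2} and the counterexample to global factorization in \cite{B}). We know of no earlier criterion that covers all reduction groups.

Our main result, Theorem \ref{main}, is such a criterion. It shows that a compact reality condition is not necessary: for instance, $\mathfrak{su}(M-1,1)$ and $\mathfrak{su}^*(M)$ together force regularity, although neither does alone. It also shows that, when the criterion fails, singular transforms exist on every background with a $\zeta$-dependent spectrum. Thus the regularity of all the transforms of one such solution implies the same for every Lax system with that reduction.

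Section 2 treats the interpolation problem, with no reference to differential equations. Section 3 combines it with (\ref{lax}) and proves the criterion. The main results we import are Grothendieck's splitting theorem \cite{Gr} and Scheiderer's Hasse principle \cite{Sch}. Section 4 returns to the MTM and gives the $N$-fold transformation asked for in \cite{Deg}.

\section{Interpolation of automorphic matrices}

Let $\g$ be a simple complex Lie algebra, with Killing form $(\cdot,\cdot)$ and adjoint group $G\subset SL(\g)$. We write the adjoint action as $DXD^{-1}$. For $\g=\mathfrak{sl}_M$, $G$ consists of the invertible $M\times M$ matrices modulo scalars. A meromorphic $G$-valued function is \emph{regular} at a point if it is holomorphic there as a map into $G$.

A \emph{reduction group} is a finite group $\Gamma$ of M\"obius and anti-M\"obius maps of the Riemann sphere, together with an action $g\mapsto\rho_g$ on $\g$ by automorphisms, which are respectively linear and antilinear. It acts on functions with values in $\g$ or $G$ by
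\[
S_g[F](\zeta)=\rho_g\big(F(g^{-1}\zeta)\big)\;,
\]
and on $\g$-valued 1-forms in $\zeta$ so as to commute with $d_\zeta$. Invariant objects are called \emph{automorphic}. We fix a finite nonempty $\Gamma$-invariant set $\Pi$, which will contain the poles of the $A_k$. After a change of $\zeta$ we may assume $\infty\in\Pi$.

Interpolation conditions of any multiplicity can be described as follows. Choose finitely many \emph{nodes} outside $\Pi$. A \emph{datum} $L$ is a meromorphic $G$-valued function on small discs around the nodes, regular away from the nodes. Near any other point we set $L=1$. A \emph{solution} of $L$ is a rational $G$-valued function $D$ such that $DL^{-1}$ is regular at every point. By Liouville's theorem it is unique up to a constant left factor. For example, if $L$ is a holomorphic matrix whose determinant has a simple zero at $\zeta_j$, and $L(\zeta_j)z_j=0$ with $z_j\neq0$, then $DL^{-1}$ is holomorphic exactly when $D(\zeta_j)z_j=0$. This is the condition used in \cite{Deg}. In a \emph{smooth family} of data or of rational functions, the possible poles are always fixed and of bounded order.

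Let $\g_L$ be the holomorphic vector bundle whose local sections are the meromorphic $\g$-valued functions $X$ with $LXL^{-1}$ holomorphic. The Killing form makes it self-dual. If $L$ is automorphic, let $W(L)$ be the real vector space of automorphic holomorphic 1-forms on the sphere with values in $\g_L$.

Finally, an \emph{invariant flag} is a rational map $\zeta\mapsto\p(\zeta)$ into a conjugacy class of proper parabolic subalgebras of $\g$ such that
\begin{equation}\label{flag}
\rho_g\,\p(\zeta)=\p(g\zeta)\;,\qquad g\in\Gamma\;.
\end{equation}
The conjugacy class is a projective variety, so $\p(\zeta)$ is defined for all $\zeta$.

\begin{remark}\label{split}
Let $L$ be an automorphic datum.

(a) If $L$ is solvable, no nonzero global section of $\g_L$ has a zero. If it is not, some nonzero global section vanishes at $\infty$, and $\Gamma$ has an invariant flag.

(b) $\g_L$ has an automorphic global section $X_L$ such that $\ad X_L$ is bijective on $W(L)$.
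\end{remark}

\begin{proof}
If $D$ solves $L$, the global sections are $D^{-1}cD$ with $c\in\g$ constant, and they have no zeros unless $c=0$.

By \cite{Gr}, every holomorphic $G$-bundle on the sphere is induced from $\mathcal O(1)$ by a homomorphism $\zeta\mapsto\zeta^\Lambda$ from $\CC^*$ to $G$. For the bundle with transition function $L$, this gives a rational $F$ such that $FL^{-1}$ is regular on $\CC$ and $\zeta^{-\Lambda}F$ is regular at $\infty$. Let $\g_j$, $j\in\mathbb Z$, be the eigenspaces of $\ad\Lambda$. The map $X\mapsto FXF^{-1}$ identifies
\[
\g_L\simeq\bigoplus_j\g_j\otimes\mathcal O(j)\;.
\]
For $j\ge0$ let $\g_L^{\,j}$ be the sum of the terms of degree at least $j$. This subbundle is generated by the global sections with at least $j$ zeros, so it is preserved by $\Gamma$.

If $\Lambda=0$, then $F$ solves $L$. Otherwise $\g_j\ne0$ for some $j\geq1$, which gives a section vanishing at $\infty$. Moreover the generic fibre $F^{-1}(\bigoplus_{j\ge0}\g_j)F$ of $\g_L^{\,0}$ is then a proper parabolic subalgebra, and it satisfies (\ref{flag}). This proves (a).

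The global section $F^{-1}\Lambda F$ acts on $\g_L^{\,j}/\g_L^{\,j+1}$ as multiplication by $j$. So do its images under $\Gamma$, and hence their mean $X_L$. Holomorphic 1-forms take values in $\g_L^{\,2}$, because the canonical bundle is $\mathcal O(-2)$. Therefore $\ad X_L$ is injective on the finite dimensional space $W(L)$.
\end{proof}

The filtration used here is that of Harder and Narasimhan. Its use to exclude unstable bundles for anisotropic groups is familiar in the theory of torsors (compare \cite{Gi}).

\begin{remark}\label{family}
Let $L(y)$ be a smooth family of automorphic data on an interval or an open convex set.

(a) Solvability is an open condition on $y$. The dimension of $W(L(y))$ is upper semicontinuous, and where it is constant these spaces form a smooth vector bundle.

(b) If all the $L(y)$ are solvable and $D_0$ is an automorphic solution of $L(y_0)$, there is a smooth family of automorphic solutions $D(y)$ with $D(y_0)=D_0$.
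\end{remark}

\begin{proof}
The space $W(L(y))$, the space of global sections and the subspace of those vanishing at $\infty$ are kernels of smooth families of linear maps between fixed finite dimensional spaces. With Remark \ref{split}(a), this proves (a).

For (b), let $\hat D(y)$ be the solution equal to $1$ at $\infty$. It is smooth in $y$, because the space of sections has constant dimension and $\hat D^{-1}c\hat D$ is the section with value $c$ at $\infty$. Put $D=E(y)\hat D$ with $E(y_0)=D_0(\infty)$, and along each segment $y_0+s(y-y_0)$ require
\begin{equation}\label{norm}
\sum_{p\in\Pi}\big(\partial_sD\,D^{-1}\big)(p)=0\;.
\end{equation}
This is the linear equation $E^{-1}\partial_sE=-|\Pi|^{-1}\sum_p(\partial_s\hat D\,\hat D^{-1})(p)$. It determines $E(y)$ uniquely and smoothly. The family $S_g[D]$ solves the same data, has the same initial value and satisfies (\ref{norm}). Hence $S_g[D]=D$.
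\end{proof}

For $M\times M$ matrices the solution is explicit, by the theory of standard pairs \cite{GLR}. Up to a constant left factor, a rational $G$-valued function regular on $\Pi$ is represented by a monic polynomial $D_0$, say of degree $S$, whose determinant $P$ has no root in $\Pi$. One can write $D_0^{-1}=Z_0(\zeta-J)^{-1}C$, where $J$ has size $MS$ and the columns of the matrices $J^kC$ span $\CC^{MS}$. For instance, $J$ may be the block companion matrix. Given $\Phi(\zeta)$, holomorphic near the roots of $P$ and with determinant $1$, set
\begin{equation}\label{ZV}
Z=\frac1{2\pi i}\oint\Phi(\zeta)Z_0(\zeta-J)^{-1}d\zeta\;,\qquad
\mathcal V=\begin{pmatrix}Z\\ ZJ\\ \vdots\\ ZJ^{S-1}\end{pmatrix}\;,
\end{equation}
where the contour consists of small circles around the roots.

\begin{remark}\label{formula}
The datum $L=D_0\Phi^{-1}$ is solvable if and only if $\det\mathcal V\ne0$. In that case it has a unique monic solution $\hat D=\zeta^S+\sum_{k<S}\hat D^{(k)}\zeta^k$ with determinant $P$, and
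\begin{equation}\label{hermite}
\big(\hat D^{(0)},\dots,\hat D^{(S-1)}\big)=-ZJ^S\mathcal V^{-1}\;.
\end{equation}
\end{remark}

\begin{proof}
The product $\hat D\Phi D_0^{-1}$ is holomorphic exactly when all its moments on the contour vanish. By the spanning property of $C$, this means $\sum_{k\le S}\hat D^{(k)}ZJ^k=0$. For a monic solution of this system, $P$ divides $\det\hat D$. So $\det\hat D=P$ and $\hat D$ solves $L$. The quotient of two such solutions is entire and equals $1$ at $\infty$, so they coincide.

Conversely, suppose that $L$ is solvable. Multiplying a matrix representative of a solution by a rational scalar, we make it a polynomial $D$ with $DL^{-1}$ holomorphic and invertible at all finite points. Then $\det D$ is a constant multiple of $P$. Regularity at $\infty$ means that the leading coefficient is invertible, so the degree is $S$. The square linear system thus has exactly one solution, and $\det\mathcal V\neq0$.
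\end{proof}

The same proof applies if, as in \cite{Deg}, one prescribes $MS$ simple roots $\zeta_j$ and kernel vectors $z_j$. Then $J=\operatorname{diag}(\zeta_j)$ and the $z_j$ are the columns of $Z$.

\section{Regular and singular reduction groups}

A \emph{Lax system} is a compatible system (\ref{lax}) on an open convex set $Y\subset\RR^d$, where the $A_k$ are smooth families of automorphic $\g$-valued rational functions with poles in $\Pi$. A \emph{Darboux matrix} is a smooth family of automorphic $G$-valued rational functions, regular on $\Pi$, such that the functions (\ref{gauge}) have no poles outside $\Pi$. The transformation preserves the symmetries and the orders of the poles. A change of gauge multiplies $D$ on the left by a $\zeta$-independent factor.

Normalize $\Psi$ by $\Psi(y_0)=1$, so that it is automorphic and regular off $\Pi$, and put $D_0=D(y_0)$. The transformed system has the normalized solution $\Psi'=D\Psi D_0^{-1}$. Hence $D$ is a Darboux matrix exactly when $\Psi'$ is regular off $\Pi$, that is, when $D(y)$ solves the automorphic datum
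\begin{equation}\label{datum}
L(y)=D_0\Psi(y)^{-1}\;.
\end{equation}
By Remark \ref{family}, every automorphic rational $D_0$ that is regular on $\Pi$ is the initial value of a Darboux matrix near $y_0$, unique up to gauge. The question is whether it exists on all of $Y$.

A \emph{reflection} is an anti-M\"obius map $r\in\Gamma$ with a circle of fixed points, its mirror. The fixed set of $\rho_r$ is a real form $\g_r$ of $\g$. We identify the vertices of the Dynkin diagram with the conjugacy classes of maximal parabolic subalgebras. Then $\Gamma$ acts on the diagram, and the Satake diagram of each $\g_r$ colours its vertices black or white. All vertices are black exactly when $\g_r$ is compact. Our condition is
\begin{quote}
(R)\quad $\Gamma$ contains two reflections, possibly equal, whose Satake diagrams have no common white vertex.
\end{quote}

\begin{theorem}\label{main}
Consider a Lax system with reduction group $\Gamma$.

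(i) Suppose that (R) holds. Then every automorphic datum is solvable. For every $y_0\in Y$ and every automorphic rational $D_0$ regular on $\Pi$, there is a Darboux matrix on all of $Y$ with $D(y_0)=D_0$.

(ii) Suppose that (R) fails and that, for some $k$ and $y_*$, the eigenvalues of $\ad A_k(y_*,\zeta)$ are not all independent of $\zeta$. Let $q\notin\Pi$ have trivial stabilizer in $\Gamma$. Then every neighbourhood of $y_*$ contains a segment $[y_0,y_1]$, parallel to the $k$-th axis, with the following property. Some Darboux matrix with nodes in $\Gamma q$ exists near $y_0$ and continues along $[y_0,y_1)$, but in every gauge the coefficients of $A'_k$ are unbounded as $y\to y_1$. Its initial value can be joined to $1$ through automorphic rational functions regular off $\Gamma q$.

(iii) Condition (R) holds exactly in the following cases:
\begin{itemize}
\item[(a)] some $\g_r$ is compact;
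\item[(b)] $\g=\mathfrak{sl}_M$ with $M\ge4$ even, and both $\mathfrak{su}(M-1,1)$ and $\mathfrak{su}^*(M)$ occur among the $\g_r$;
\item[(c)] $\g=\mathfrak{so}_{2n}$ with $n\ge5$, and both $\mathfrak{so}(2n-1,1)$ and $\mathfrak{so}^*(2n)$ occur;
\item[(d)] $\g=\mathfrak{so}_8$, some $\g_r$ is isomorphic to $\mathfrak{so}(7,1)$, and its only white vertex is black for another reflection.
\end{itemize}
\end{theorem}

In (i) the nodes may have any multiplicity and may lie on mirrors or at centres of rotation. For $\g=\mathfrak{sl}_M$ the Darboux matrix is given, up to gauge, by (\ref{hermite}) with $\Phi=\Psi(y)$. Some hypothesis on $A_k$ is needed in (ii), as the case $A_k=0$ shows.

We begin the proof with two observations on the group alone.

\begin{remark}\label{tables}
Statement (iii) holds. If (R) fails, there is a nonempty $\Gamma$-invariant set $I$ of vertices which are white for every reflection.
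\end{remark}

\begin{proof}
We use the Satake diagrams \cite{A}, with Bourbaki's numbering. The white vertices of $\mathfrak{su}(M-1,1)$ are $1$ and $M-1$, while those of $\mathfrak{su}^*(M)$ are the even ones. The only white vertex of $\mathfrak{so}(2n-1,1)$ is $1$, which is black for $\mathfrak{so}^*(2n)$. Thus each of (a)--(d) implies (R).

Suppose that none of (a)--(d) holds. It is enough to find $I$, since its existence contradicts (R). Each set in the following table is invariant under all diagram automorphisms. It is white for every noncompact real form, except the one indicated.
\[
\begin{array}{l|l|l}
\g & I & \text{exception}\\ \hline
A_1,\ B_n\ (n\ge2),\ E_7,\ E_8,\ G_2 & \{1\} & \text{none}\\
A_2 & \{1,2\} & \text{none}\\
C_n\ (n\ge3) & \{2\} & \text{none}\\
E_6 & \{1,6\} & \text{none}\\
F_4 & \{4\} & \text{none}\\
A_{M-1}\ (M\ge4) & \{1,M-1\} & \mathfrak{su}^*(M)\\
A_{M-1}\ (M\ge4) & \{2,M-2\} & \mathfrak{su}(M-1,1)\\
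D_n\ (n\ge5) & \{1\} & \mathfrak{so}^*(2n)\\
D_n\ (n\ge4) & \{2\} & \mathfrak{so}(2n-1,1)
\end{array}
\]
This supplies $I$ unless $\g=\mathfrak{so}_8$ and some $\g_r\simeq\mathfrak{so}(7,1)$. In that case let $\nu$ be the white vertex of $r$. Since (d) fails, $\nu$ is white for every reflection. The only white vertex of $grg^{-1}$ is $g\nu$, so $g\nu=\nu$ for all $g$, and we take $I=\{\nu\}$.
\end{proof}

\begin{remark}\label{hasse}
$\Gamma$ has an invariant flag if and only if (R) fails.
\end{remark}

\begin{proof}
The type of a proper parabolic subalgebra is the nonempty set of classes of the maximal ones containing it. A $\rho_r$-stable parabolic subalgebra of type $I$ exists exactly when $I$ is $r$-invariant and white for $r$ \cite{BT}. By (\ref{flag}), an invariant flag is $\rho_r$-stable on the mirror of $r$. Its type is therefore white for all reflections, and (R) fails.

For the converse we use the following theorem \cite{Sch}. \emph{Let $K$ be a field of characteristic zero such that $K(i)$ has cohomological dimension at most one. A homogeneous space of a connected linear algebraic group over $K$ has a $K$-point if it has a point over every real closure of $K$.} When $K$ has no ordering the last condition is empty, and the theorem is due to Steinberg and Springer.

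Let $\Gamma$ act on $\CC(\zeta)$ by substitution, followed by complex conjugation for anti-M\"obius maps, and let $K$ be the fixed field. Then $\Gamma$ is the Galois group of $\CC(\zeta)/K$. The field $K(i)$ is the function field of a complex curve, so Tsen's theorem gives the hypothesis on $K$. The automorphic rational functions are a $K$-form of $\g$. With $I$ as in Remark \ref{tables}, the variety of parabolic subalgebras of type $I$ descends to a homogeneous space over $K$. Its $K$-points are the invariant flags of type $I$.

Let $\mathcal R$ be a real closure of $K$, and embed $\CC(\zeta)$ in $\mathcal R(i)$ over $K$. The conjugation of $\mathcal R(i)$ restricts to an involution $r\in\Gamma$ which moves $i$. In a suitable coordinate $r$ is $\zeta\mapsto\zeta^*$ or $\zeta\mapsto-1/\zeta^*$. In the second case $(\zeta-\zeta^{-1})/2$ and $(\zeta+\zeta^{-1})/(2i)$ would be elements of $\mathcal R$ whose squares add up to $-1$, which is impossible. So $r$ is a reflection. A constant $\rho_r$-stable parabolic subalgebra of type $I$ is then a point over $\mathcal R$, and the theorem gives a $K$-point.
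\end{proof}

Part (i) now follows. Under (R) there is no invariant flag, so all automorphic data are solvable by Remark \ref{split}(a), and Remark \ref{family}(b) applies to (\ref{datum}).

We turn to (ii). Restrict (\ref{lax}) to an arbitrarily short open segment through $y_*$ in the $k$-th direction. Write it as $\Psi_\xi=A\Psi$, with $\xi=0$ at $y_*$ and $\Psi(0)=1$, and put $t=\zeta-q$. From now on all data are automorphic with nodes $\Gamma q$. Such a datum may be prescribed freely near $q$.

Let $H$ be the group of automorphic rational $G$-valued functions, regular off $\Gamma q$, which can be joined to $1$ by a piecewise smooth family of such functions. Call a datum \emph{good} if it has a solution in $H$. By Remark \ref{family}(b), a smooth path of solvable data with one good member consists of good data. Call a datum \emph{critical} if it is unsolvable and is the member $s=0$ of a smooth family $L_s$, $0\le s\le1$, which is good for $s>0$. Both properties are preserved by right multiplication by $H$.

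\begin{remark}\label{critical}
If (R) fails, critical data exist. Every critical datum $L$ has $W(L)\ne0$.
\end{remark}

\begin{proof}
The nilradicals $\n(\zeta)$ of an invariant flag form a holomorphic vector bundle. There are finitely many nilpotent orbits \cite{CM}, so one of them meets $\n(q)$ in a dense open subset. Choose $e$ in that subset. For large $m$ the bundle has a rational section $t^{-m}(e+O(t))$ with no other pole. The sum $\mathcal N$ of its images under $\Gamma$ is automorphic and nilpotent, with poles only on $\Gamma q$. It has the same leading term at $q$, because the stabilizer of $q$ is trivial.

Near $q$, the subalgebra $\n(\zeta)$ is conjugate to $\n(q)$ by an element close to $1$. Hence $t^m\mathcal N$ stays in the orbit of $e$, and $t^m\mathcal N=TeT^{-1}$ with $T$ regular at $q$. By the Jacobson--Morozov theorem there is a homomorphism $\varphi:SL_2(\CC)\to G$ that sends $\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ to $\exp(ce)$. Near $q$ define
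\[
L_s=\varphi\begin{pmatrix}t^m&0\\ s&t^{-m}\end{pmatrix}T^{-1}\;.
\qquad\text{Then}\qquad
L_s\exp(-\mathcal N/s)=\varphi\begin{pmatrix}t^m&-1/s\\ s&0\end{pmatrix}T^{-1}
\]
is regular for $s>0$, so $\exp(\mathcal N/s)\in H$ solves $L_s$. On the other hand $L_0\mathcal NL_0^{-1}=t^me$. Thus $\mathcal N$ is a nonzero global section of $\g_{L_0}$ with a zero, and $L_0$ is critical.

Now let $L=L_0$ be any critical datum, and let $D_s\in H$ solve $L_s$ for $s>0$. The automorphic forms $\omega_s=D_s^{-1}d_\zeta D_s$ are such that
\begin{equation}\label{conn}
L_s\omega_sL_s^{-1}-(d_\zeta L_s)L_s^{-1}\quad\text{is holomorphic at every point}\;.
\end{equation}
In particular they lie in a fixed finite dimensional space. Suppose that they converge to $\omega$ along a sequence $s\to0$. Then (\ref{conn}) holds for $L$ and $\omega$. The equation $d_\zeta D=D\omega$ therefore has near each node a solution $RL$ with $R$ regular, and it has no other singular point. Its monodromy is trivial and its global solution solves $L$, a contradiction. Hence $\|\omega_s\|\to\infty$. Dividing (\ref{conn}) by $\|\omega_s\|$, we see that any limit point of $\omega_s/\|\omega_s\|$ is a nonzero element of $W(L)$.
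\end{proof}

Next let $\m$ be the real Lie algebra of automorphic meromorphic germs along $\Pi$ with values in $\g$, and let $\m_+$ consist of the holomorphic ones. We pair germs of functions and of 1-forms by
\[
\langle X,\omega\rangle=\re\sum_{p\in\Pi}\operatorname{Res}_p\,(X,\omega)\;.
\]
This pairing is $\Gamma$-invariant. So, if one argument is automorphic, the other may be replaced by its mean over $\Gamma$.

\begin{remark}\label{algebra}
Let $W(L)\neq0$, and put
\[
\s=\{X\in\m\;:\;\langle hXh^{-1},W(L)\rangle=0\ \text{ for all }h\in H\}\;.
\]
If $X\in\s$, the eigenvalues of $\ad X$ are bounded near $\Pi$.
\end{remark}

\begin{proof}
The space $\s$ contains $\m_+$ and is $H$-invariant. We first show that
\begin{equation}\label{module}
[\m_+,\s]\subset\s\;.
\end{equation}
Let $e\in\g$ be nilpotent and $j\geq1$. By Remark \ref{family}, for small $s$ the datum $\exp(set^{-j})$ has solutions $D_s\in H$, smooth in $s$, with $D_0=1$. Their derivative $F$ at $s=0$ is automorphic, has poles only on $\Gamma q$ and has principal part $et^{-j}$ at $q$. Differentiating the relations which express $D_s\s D_s^{-1}\subset\s$, we obtain $[F,\s]\subset\s$. The same holds for an automorphic constant $F$, since $\exp(sF)\in H$. Nilpotent elements span $\g$ over $\RR$, so it holds for every automorphic rational $F$ with poles in $\Gamma q$. Any element of $\m_+$ agrees with such an $F$ on $\Pi$ to any given order: interpolate it by a polynomial in $1/t$ and take the mean. If the order is high enough, the bracket of the remainder with a given element of $\s$ lies in $\m_+$. This proves (\ref{module}).

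Secondly, $\s$ is a Lie algebra. Let $\mathfrak a$ be the Lie algebra of automorphic meromorphic sections of $\g_L$ with poles only on $\Pi$. It is orthogonal to $W(L)$ by the residue theorem. An element of $\s$ is orthogonal to all holomorphic $\g_L$-valued 1-forms, by taking means. Replacing $\omega$ by $i\omega$, we see that the complex sums of residues vanish too. By Serre duality its principal parts are those of a global meromorphic section, which we may average. Thus $\s\subset\mathfrak a+\m_+$. Write two elements of $\s$ accordingly as $X_1=a_1+x_1$ and $X_2=a_2+x_2$. Then
\[
[X_1,X_2]=[a_1,a_2]+[x_1,X_2]+[X_1,x_2]-[x_1,x_2]\;,
\]
and by (\ref{module}) each term is orthogonal to $W(L)$. Applying this to $hX_1h^{-1}$ and $hX_2h^{-1}$ gives $[X_1,X_2]\in\s$.

Finally take $0\ne\omega\in W(L)$, and let $\mathfrak i$ be the real span of $\omega$ and of its iterated brackets with elements of $\s$. Since $\s$ is a Lie algebra and the Killing form is invariant, $\mathfrak i$ is orthogonal to $\s$, hence to $\m_+$. Its elements are therefore holomorphic on $\Pi$.

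Fix $p\in\Pi$, and let $\mathcal M$ be the field of meromorphic germs at $p$. If $c$ runs over a basis of $\g$, the functions $\sum_gS_g[c/t]\in\m_+$ have independent residues at $q$, so they form a basis of $\g\otimes\mathcal M$. The $\mathcal M$-span of the germs of $\mathfrak i$ at $p$, written in a local coordinate, is thus a nonzero ideal of the simple algebra $\g\otimes\mathcal M$. Hence $\mathfrak i$ contains a basis of this algebra. For $X\in\s$, all powers $(\ad X)^l$ send this basis to holomorphic germs, so their pole orders are bounded independently of $l$. The eigenvalues of $\ad X$ are Puiseux series, and it follows that none has a pole.
\end{proof}

We can now finish the proof of (ii). Assume, for a contradiction, that
\begin{equation}\label{assume}
L\Psi(\xi_0)\Psi(\xi_1)^{-1}\ \text{ is solvable for all good $L$ and all }\xi_0,\xi_1\;.
\end{equation}
Then these data are good, and so $L\Psi(\xi)^{-1}$ is good if and only if $L$ is. It follows that $L\Psi(\xi)^{-1}$ is critical whenever $L$ is. Indeed, it is the endpoint of the good family $L_s\Psi(\xi)^{-1}$. If it were solvable it would be good, and so would $L$.

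Choose a critical $L$ with $\dim W(L)$ minimal. This dimension is positive by Remark \ref{critical}. For $h\in H$ we have $W(Lh)=h^{-1}W(L)h$, and all the data $Lh\Psi(\xi)^{-1}$ are critical. By minimality and semicontinuity, their spaces $W$ have constant dimension near $\xi=0$. Thus any $\omega\in W(Lh)$ extends to a smooth family $\omega(\xi)\in W(Lh\Psi(\xi)^{-1})$. Differentiation at $\xi=0$ shows that
\[
Lh\,\big(\omega_\xi-[A,\omega]\big)\,(Lh)^{-1}
\]
is holomorphic at the nodes. The scalar form $(X_{Lh},\omega_\xi-[A,\omega])$ therefore has poles only on $\Pi$, where $\omega_\xi$ is holomorphic. The residue theorem gives $\langle A,[X_{Lh},\omega]\rangle=0$, and Remark \ref{split}(b) gives $\langle A,W(Lh)\rangle=0$. As $h$ was arbitrary, $A|_{\xi=0}\in\s$. By Remark \ref{algebra}, the coefficients of the characteristic polynomial of $\ad A|_{\xi=0}$ are bounded rational functions, hence constants. This contradicts the hypothesis.

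So (\ref{assume}) is false. Take a good $L$ and points $\xi_0,\xi_1$ for which it fails, with $\xi_1$ the first point of failure as one moves from $\xi_0$. Let $D_0\in H$ solve $L$. By Remark \ref{family}, the Darboux matrix with value $D_0$ at $\xi_0$ continues along $[\xi_0,\xi_1)$. If $A'$ were bounded there in some gauge, $\Psi'$ would have a regular limit at $\xi_1$, locally uniformly off $\Pi$. Then
\[
D(\xi)=\Psi'(\xi)\,D(\xi_0)\,\Psi(\xi_0)\Psi(\xi)^{-1}
\]
would converge off $\Pi\cup\Gamma q$, and also near $\Pi$ by the maximum principle. The limit would solve the datum at $\xi_1$, which is impossible. This completes the proof of Theorem \ref{main}.

\medskip
Cases (b)--(d) all occur without any compact reflection. For (b), put $\Theta=\operatorname{diag}(-1,1,\dots,1)$, and let $\Omega$ be block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Consider
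\begin{equation}\label{exotic}
r_1(\zeta)=\zeta^*\;,\quad\rho_1(X)=-\Theta X^\dagger\Theta\;;\qquad
r_2(\zeta)=i\zeta^*\;,\quad\rho_2(X)=\Omega X^*\Omega^{-1}\;.
\end{equation}
Here $(\rho_2\rho_1)^2$ is conjugation by $(\Omega\Theta)^2=\operatorname{diag}(1,1,-1,\dots,-1)$. Hence (\ref{exotic}) defines an action of the dihedral group of order $8$, and every reflection is conjugate to $r_1$ or $r_2$. The reason for regularity is simple in this case. On the first mirror, the smallest subspace of an invariant flag would be isotropic for $\Theta$, hence a line. On the second it would be quaternionic, hence of even dimension. For (c) take the same group, acting on $\mathfrak{so}_{2n}$ with $\rho_1(X)=\Theta X^*\Theta$ and the same $\rho_2$. For (d) take the dihedral group of order $6$, acting by diagram automorphisms of $\mathfrak{so}_8$, composed for the reflections with a compact conjugation that commutes with them.

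\section{The MTM model}

In the light-cone coordinates and notation of \cite{Deg}, the MTM is
\begin{equation}\label{mtm}
iu_\eta+\mu v=\frac1\mu|v|^2u\;,\qquad iv_\xi+\mu u=\frac1\mu|u|^2v\;,
\end{equation}
with $\mu\neq0$ real. Its Lax pair $\Psi_\xi=A\Psi$, $\Psi_\eta=B\Psi$ has
\begin{equation}\label{AB}
A=\frac{i\mu}2\zeta^2\sigma_3+\zeta U+\frac{i|u|^2}{2\mu}\sigma_3\;,\qquad
B=\frac{i\mu}2\zeta^{-2}\sigma_3+\zeta^{-1}V+\frac{i|v|^2}{2\mu}\sigma_3\;,
\end{equation}
where $U=\left(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\right)$, $V=\left(\begin{smallmatrix}0&v^*\\v&0\end{smallmatrix}\right)$ and the $\sigma_j$ are the Pauli matrices. Thus $\Pi=\{0,\infty\}$. The maps $\zeta^*,-\zeta^*,-\zeta$ of $\mathcal D_2$ act on matrices by $\sigma_1X^*\sigma_1$, $\sigma_2X^*\sigma_2$, $\sigma_3X\sigma_3$. The real axis carries $\mathfrak{su}(1,1)$ and the imaginary axis carries $\mathfrak{su}(2)$, so (R) holds.

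Write $f^\sharp(\lambda)=f(\lambda^*)^*$. The monic automorphic polynomial matrices of degree $2N$ are
\begin{equation}\label{ab}
\hat D=\begin{pmatrix}a(\zeta^2)&\zeta\,b^\sharp(\zeta^2)\\ \zeta\,b(\zeta^2)&a^\sharp(\zeta^2)\end{pmatrix}\;,\qquad
a=\lambda^N+\sum_{k<N}a_k\lambda^k\;,\quad b=\sum_{k<N}b_k\lambda^k\;.
\end{equation}

\begin{theorem}\label{thirring}
Let $(u,v)$ be a smooth solution of (\ref{mtm}) on $\RR^2$. Let $D_0$ be any matrix (\ref{ab}) with $N\geq1$ and $a_0\ne0$. Denote by $\zeta_1,\dots,\zeta_{4N}$ the roots of $P=\det D_0$, repeated according to multiplicity, and put $\kappa=\sqrt{P(0)}$. Then (\ref{hermite}), with $\Phi=\Psi(\xi,\eta)$ normalized at any point, defines a smooth matrix (\ref{ab}) on all of $\RR^2$. In terms of its coefficients,
\begin{equation}\label{BT}
u'=\frac{a_0}{\kappa}\,(u+i\mu b_{N-1})\;,\qquad v'=\frac1\kappa\,(a_0^*v+i\mu b_0)
\end{equation}
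is a solution of (\ref{mtm}), and
\begin{equation}\label{bound}
\big||u'|-|u|\big|\le\frac{|\mu|}2\sum_j|\re\zeta_j|\;,\qquad
\big||v'|-|v|\big|\le\frac{|\mu|}2\sum_j|\re\zeta_j^{-1}|\;.
\end{equation}
For given $P$ and $(u,v)$, each bound is attained at any prescribed point by a suitable transformation.
\end{theorem}

\begin{proof}
Theorem \ref{main}(i) and Remark \ref{formula} give $\hat D$ everywhere. It is automorphic by the uniqueness of the monic solution. Since $\det\hat D=P$, we have $|a_0|=\kappa$. Define a smooth real function $\phi$, and the Darboux matrix $D$, by
\begin{equation}\label{phase}
e^{-2i\phi}=a_0/\kappa\;,\qquad D=e^{i\phi\sigma_3}\hat D\;.
\end{equation}
The leading coefficient of $D$ is $e^{i\phi\sigma_3}$, and $D(0)=\kappa e^{-i\phi\sigma_3}$.

The transformed matrix $A'$ is traceless and automorphic, has its only pole at $\infty$, and has the same leading term as $A$. Hence $A'=\frac{i\mu}2\zeta^2\sigma_3+\zeta U'+if'\sigma_3$, with $U'$ Hermitian and off-diagonal and $f'$ real. Put $f=|u|^2/(2\mu)$. Evaluation at $\zeta=0$ gives $f'=f-\phi_\xi$. At infinity $D^{-1}D_\xi=i\phi_\xi\sigma_3+O(\zeta^{-1})$. So the coefficient of $\zeta^2$ in $\frac12\operatorname{Tr}A'^2=\frac12\operatorname{Tr}(A+D^{-1}D_\xi)^2$ gives
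\[
|u'|^2-\mu f'=|u|^2-\mu f-\mu\phi_\xi=\mu f'\;,
\]
where $u'=U'_{21}$. Thus $A'$ has the form (\ref{AB}). Exchanging $0$ with $\infty$, and $\phi$ with $-\phi$, proves the same for $B'$. The coefficient of $\zeta^{2N+1}$ in $A'D=DA+D_\xi$ and that of $\zeta^{-1}$ in $B'D=DB+D_\eta$ then give (\ref{BT}).

On the imaginary axis $\hat D^\dagger\hat D=P$. Hence $P(\zeta)=Q(\zeta)Q(-\zeta)$, where $Q$ is real and monic with roots in $\re\zeta\le0$. The matrix $F=\hat D/Q$ is unitary on the axis, so it has no poles there. By the maximum principle it is a contraction for $\re\zeta>0$. As $\zeta\to+\infty$ and $\zeta\to0^+$ respectively,
\begin{align*}
F&=1+\zeta^{-1}\Big(\hat D^{(2N-1)}-\tfrac12\textstyle\sum_j|\re\zeta_j|\Big)+O(\zeta^{-2})\;,\\
F(0)^{-1}F&=1+\zeta\Big((\hat D^{(0)})^{-1}\hat D^{(1)}-\tfrac12\textstyle\sum_j|\re\zeta_j^{-1}|\Big)+O(\zeta^2)\;.
\end{align*}
Both brackets are Hermitian, and so must be negative semidefinite. The eigenvalues of $\hat D^{(2N-1)}$ are $\pm|b_{N-1}|$, and those of $(\hat D^{(0)})^{-1}\hat D^{(1)}$ are $\pm|b_0|/\kappa$. With (\ref{BT}) this proves (\ref{bound}).

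Finally, normalize $\Psi$ at the prescribed point and take
\[
D_0=\tfrac12Q(\zeta)(1+\sigma)+\tfrac12Q(-\zeta)(1-\sigma)\;,\qquad\sigma=\sigma_1\cos\theta+\sigma_2\sin\theta\;.
\]
At that point $|b_{N-1}|$ and $|b_0|$ take their largest allowed values, and $\theta$ can be chosen to align the two terms in either formula (\ref{BT}).
\end{proof}

By (\ref{phase}) the leading coefficient is found without integration, so this feature of \cite{Deg} persists in every degree. Multiple roots and real roots, which were excluded there, need no limiting procedure.

For $N$ distinct quadruplets of simple roots $\pm\chi_n,\pm\chi_n^*$, no matrix inversion is needed either. Let $z_n=(z_{n1},z_{n2})^T$ be any nonzero solution of the Lax pair at $\zeta=\chi_n$. Theorem \ref{main}(i) provides a matrix (\ref{ab}) with these kernel vectors. The conditions $\hat D(\chi_n)z_n=0$ read
\begin{equation}\label{scalar}
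\alpha_j\,a(\lambda_j)+\beta_j\,b^\sharp(\lambda_j)=0\;,\qquad j=1,\dots,2N\;,
\end{equation}
where $(\lambda_j,\alpha_j,\beta_j)$ is $(\chi_n^2,z_{n1},\chi_nz_{n2})$ for $j=n$ and $(\chi_n^{*2},z_{n2}^*,\chi_n^*z_{n1}^*)$ for $j=N+n$. For $T\subset\{1,\dots,2N\}$ set
\[
w_T=\frac{\prod_{j\in T}\alpha_j\prod_{k\notin T}\beta_k}{\prod_{j\in T,\,k\notin T}(\lambda_j-\lambda_k)}\;,\qquad\tau=\sum_{|T|=N}w_T\;.
\]
By Laplace's expansion, $\pm\tau$ is the determinant of the system (\ref{scalar}) divided by the Vandermonde determinant of the $\lambda_j$. It never vanishes, because that system has a unique solution. Cauchy's rational form of Lagrange interpolation now gives
\begin{equation}\label{cauchy}
a(\lambda)=\frac1\tau\sum_{|T|=N}w_T\prod_{j\in T}(\lambda-\lambda_j)\;,\qquad
b^\sharp(\lambda)=\frac{(-1)^{N+1}}\tau\sum_{|T|=N+1}w_T\prod_{k\notin T}(\lambda-\lambda_k)\;.
\end{equation}
Indeed, in the $j$-th equation (\ref{scalar}), the term of $a$ with $j\notin T$ cancels the term of $b^\sharp$ indexed by $T\cup\{j\}$. For simple roots, multisoliton and determinant formulas are already known \cite{DHS,GWCH}, and expansions of this kind appear in \cite{SMN}.

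For $N=1$ we have $\tau=(\chi^*|z_{11}|^2-\chi|z_{12}|^2)/(\chi^2-\chi^{*2})$, and (\ref{BT}) is the transformation of \cite{Deg}. The minus sign in the numerator agrees with the anticommutator formula for the leading coefficient given there. The entrywise formulas that follow it in the arXiv version have a plus sign instead.

\section{Conclusions}

Interpolation at the roots of the determinant gives automorphic Darboux matrices of every degree. Whether they are always globally regular is decided by the real forms attached to the reflections of the reduction group. Apart from a compact form, only the combinations (b)--(d) of Theorem \ref{main} guarantee regularity. For all other groups, singular transforms exist on every background with a $\zeta$-dependent spectrum. The MTM belongs to the regular class, and its $N$-fold transformation is given by (\ref{hermite}) and (\ref{BT}), or by (\ref{cauchy}) for simple quadruplets.

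We have considered Darboux matrices that are regular at the poles of the Lax system, and reductions that do not act on the coordinates. Constraints of a particular model beyond its poles and symmetries have to be checked separately, as we did for the MTM. Our proof of blow-up gives no bound on the degree of the singular Darboux matrix. Finding the least such degree remains open, as does the study of the wave equations associated with the reduction (\ref{exotic}).

\end{document}
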